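\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\swapnumbers
\theoremstyle{plain}
\newtheorem{tm}{Theorem}[section]
\newtheorem{lem}[tm]{Lemma}
\newtheorem{cor}[tm]{Corollary}
\newtheorem{prop}[tm]{Proposition}
\newtheorem*{tm*}{Theorem}
\newtheorem*{cor*}{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[tm]{Definition}
\newtheorem{rem}[tm]{Remark}
\swapnumbers
\theoremstyle{remark}
\newtheorem{clm}{Claim}

\newcommand{\om}{\omega}
\newcommand{\sub}{\subseteq}
\newcommand{\pow}{\mathcal{P}}
\newcommand{\Ult}{\mathrm{Ult}}
\newcommand{\crit}{\mathrm{cr}}
\newcommand{\lh}{\mathrm{lh}}
\newcommand{\rg}{\mathrm{rg}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\trcl}{\mathrm{trcl}}
\newcommand{\rank}{\mathrm{rank}}
\newcommand{\cof}{\mathrm{cof}}
\newcommand{\rest}{\!\upharpoonright\!}
\newcommand{\sats}{\models}
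\newcommand{\mo}{\triangleleft}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\good}{\mathrm{good}}

\title{Descending sequences of long extenders\\ in the Mitchell order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study infinite descending sequences in the Mitchell order on arbitrary long extenders. The strengths along such a sequence settle to a cardinal $\sigma$. We show that infinitely many terms are of rank-to-rank type iff infinitely many of the ultrapowers compute $\sigma^+$ correctly, with no condition on the other terms. We also show that the Mitchell order is wellfounded on all extenders derived from embeddings into countably closed models. This proves the conjecture that the Mitchell order is wellfounded below rank-to-rank type, apart from one configuration with $\cof(\sigma)=\om$, which we leave open.
\end{abstract}

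\tableofcontents

\section{Introduction}

For extenders $E,F$, write $E\mo F$ iff $E\in\Ult(V,F)$. Mitchell \cite{mitchell} introduced this relation for normal measures, on which it is wellfounded. Steel \cite{steel} extended wellfoundedness to a class of extenders which includes the short ones. He also recorded the folklore fact that $\mo$ is illfounded on extenders of \emph{rank-to-rank type}, those whose ultrapower contains $V_\lambda$, where $\lambda$ is the supremum of the critical sequence. The natural conjecture, which goes back to \cite{steel}, is that $\mo$ is wellfounded on all other extenders. Neeman \cite{neeman} proved this for the extenders which he calls downward closed. Descending sequences of rank-to-rank extenders were later studied by Ben-Neria and M\"uller \cite{bnm} and by Goldberg \cite{goldberg}, who proved a second conjecture of Steel, concerning their critical points.

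Our aim here is to treat sequences whose terms are subject to no structural condition. Call $\left<E_n\right>_{n<\om}$ \emph{descending} iff $E_{n+1}\mo E_n$ for all $n$. We use two invariants of an extender $E$. Its \emph{strength} $\sigma(E)$ is the least ordinal with a subset missing from $\Ult(V,E)$. Its \emph{width} $w(E)$ is the least infinite cardinal above the spaces of all its measures. Along a descending sequence the strengths are eventually constant, and the widths are eventually bounded by this constant, which we call the \emph{limit strength}.

In Definition \ref{dfn:ample} we isolate a weak covering property, \emph{ampleness}. An extender of strength $\sigma$ is ample if $\cof(\sigma)>\om$, or if its ultrapower computes $\sigma^+$ correctly, or if it has length at least $\sigma$ and is derived from an embedding whose target does so. The main result is:

\begin{tm*}[\ref{tm:main}]
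Let $\left<E_n\right>_{n<\om}$ be descending, with limit strength $\sigma$, and suppose that no $E_n$ is of rank-to-rank type. Then only finitely many $E_n$ are ample, $\cof(\sigma)=\om$, and $w(E_n)=\sigma$ for infinitely many $n$.
\end{tm*}

Together with Goldberg's theorem, this characterizes the descending sequences in which rank-to-rank extenders recur:

\begin{tm*}[\ref{tm:equiv}]
Let $\left<E_n\right>_{n<\om}$ be descending, with limit strength $\sigma$. The following are equivalent:
\begin{enumerate}[label=\textup{(\alph*)}]
\item infinitely many $E_n$ are ample,
\item infinitely many $\Ult(V,E_n)$ compute $\sigma^+$ correctly,
\item infinitely many $E_n$ are of rank-to-rank type,
\item for each $\gamma<\sigma$, infinitely many $E_n$ are of rank-to-rank type and have critical point above $\gamma$.
\end{enumerate}
\end{tm*}

By Proposition \ref{prop:alternate}, one cannot conclude that all but finitely many terms are of rank-to-rank type. In terms of classes of extenders, we obtain:

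\begin{cor*}[\ref{cor:classes}]
The Mitchell order is wellfounded on the union of the following classes:
\begin{enumerate}
\item the extenders, of any length, derived from embeddings $j:V\to M$ with $M$ closed under $\om$-sequences,
\item the extenders whose width has uncountable cofinality,
\item the extenders $E$ not of rank-to-rank type such that $j_E\rest\mu\in\Ult(V,E)$ whenever $\mu$ is the space of a measure of $E$,
\item the extenders $E$ not of rank-to-rank type such that $\Ult(V,E)$ computes $\sigma(E)^+$ correctly.
\end{enumerate}
\end{cor*}

The corollary overlaps with \cite{steel} and \cite{neeman}; the second class contains the short extenders, for instance. We have not determined the exact extent of the overlap, and claim no priority for the second and third classes. What is new in Theorem \ref{tm:main} is that a hypothesis on a single ultrapower, far enough along the sequence, suffices, while the later extenders are arbitrary.

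We do not prove the conjecture in full. The case which remains is the one described in the conclusion of Theorem \ref{tm:main}, and we do not know whether it can occur.

The proof realizes a countable hull of the sequence in successive ultrapowers. The countable hull, the shift map and the use of a tree to search for realizing maps come from the work of Martin and Steel \cite{ms}. The difficulty with long extenders is that the model to which they are applied has to be rebuilt inside each ultrapower, along with a witness to its wellfoundedness. We build the witness from countably many small pieces. Decomposition into such pieces is familiar for rank-to-rank ultrapowers; see \cite[\S2]{bnm}. The main observation is that in any descending sequence below rank-to-rank type, each ultrapower eventually computes $\sigma^+$ as its predecessor does. This supplies the pieces at every step except the first.

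\subsection{Notation}

We work in $\ZFC$, allowing class embeddings as predicates in the axioms. Inner models satisfy $\ZFC$. We write $\ZFC^-$ for $\ZFC$ without power set, formulated with collection and wellordering, and $H_s$ for the set of sets of hereditary cardinality $<s$.

A \emph{system} is a sequence $F=\left<F_a\right>_{a\in[\nu]^{<\om}}$ such that each $F_a$ is an ultrafilter on $[\mu_a]^{|a|}$, for some ordinal $\mu_a$ (the \emph{space} of $F_a$), and whenever $a\sub b$ and $X\sub[\mu_a]^{|a|}$,
\[ X\in F_a\iff\{u\in[\mu_b]^{|b|}\mid u_{ab}\in X\}\in F_b.\]
Here $u_{ab}$ is the subset of $u$ which sits in $u$ as $a$ sits in $b$. We put $\lh(F)=\nu$, and $w(F)$ is the least infinite cardinal greater than every $\mu_a$.

For a nonempty transitive class $A$, $\Ult(A,F)$ is the ultrapower formed from all pairs $(a,f)$ with $f:[\mu_a]^{|a|}\to A$ and $f\in V$. If it is wellfounded we identify it with its transitive collapse, and write $[a,f]_F$ for the set represented by $(a,f)$. If $\Ult(V,F)$ is wellfounded we denote it by $M_F$, and the ultrapower map by $j_F$. In this case $\Ult(A,F)=j_F(A)$ for nonempty transitive sets $A$.

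Given an elementary $j:V\to M$ and an ordinal $\nu$, the \emph{extender} of length $\nu$ derived from $j$ is the system $E$ in which $\mu_a$ is the least $\mu$ with $a\sub j(\mu)$, and $X\in E_a$ iff $a\in j(X)$. Then $M_E$ exists, $E$ is also derived from $j_E$, and there is an elementary factor map $k:M_E\to M$ with $k\circ j_E=j$ and $k\rest\nu=\id$; see \cite[\S26]{kanamori}. We always assume $j_E\neq\id$, and write $\crit(E)$ for its critical point. Note that
\[\crit(E)\leq\sup_a\mu_a\leq\lh(E)\leq\sup_a j_E(\mu_a),\]
and that some $\mu_a$ is at least $\crit(E)$. We say $E$ is \emph{short} iff every $\mu_a$ is at most $\crit(E)$.

The \emph{critical sequence} of $j$ is given by $\kappa_0=\crit(j)$ and $\kappa_{i+1}=j(\kappa_i)$. We use Kunen's theorem \cite{kunen} in the following form: if $j:V\to M$ is nontrivial and $\lambda=\sup_i\kappa_i$, then $j``\lambda\notin M$.

\section{Extenders and ample models}

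We first collect the facts about strength and width which we need, and then introduce ampleness.

\subsection{Strength and width}

\begin{dfn}
For an extender $E$, let $\sigma(E)$ be the least ordinal $\sigma$ such that $\pow(\sigma)\not\sub M_E$.
\end{dfn}

So $\sigma=\sigma(E)$ is a cardinal greater than $\crit(E)$, and $H_\sigma=H_\sigma^{M_E}$.

\begin{lem}\label{lem:dichotomy}
Let $E$ be an extender and $\sigma=\sigma(E)$.
\begin{enumerate}
\item\label{item:r2r} If $E$ is of rank-to-rank type, then $\sigma$ is the supremum of its critical sequence, $V_\sigma=H_\sigma$, $j_E(\sigma)=\sigma$, $\sigma^{+M_E}=\sigma^+$ and $w(E)\geq\sigma$.
\item\label{item:delta} Otherwise there is an inaccessible $\delta<\sigma$ with $j_E(\delta)>\sigma$.
\end{enumerate}
In either case, each term of the critical sequence which is below $\sigma$ is inaccessible.
\end{lem}
\begin{proof}
Write $j=j_E$ and $M=M_E$. Let $\left<\kappa_i\right>_{i<\om}$ be the critical sequence and $\lambda$ its supremum. By Kunen's theorem, $\sigma\leq\lambda$. Since $H_\sigma\sub M$, the models $M$ and $V$ have the same inaccessibles below $\sigma$. As $\kappa_0$ is measurable, induction shows that if $\kappa_i<\sigma$, then $\kappa_i$ is an inaccessible limit of inaccessibles, and so $\kappa_{i+1}$ is one in $M$.

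Part \ref{item:r2r}: We have $V_\lambda\sub M$, so $\sigma=\lambda$, and all $\kappa_i$ are inaccessible. Hence $V_\sigma=H_\sigma$. Also $j(\sigma)=\sup_i j(\kappa_i)=\sigma$, so $\sigma^{+M}=j(\sigma^+)\geq\sigma^+$. Suppose $w(E)<\sigma$. Then $\lh(E)\leq j(w(E))<\kappa_i$ for some $i$. Since $\kappa_i$ is inaccessible, counting pairs $(a,f)$ gives $j(\kappa_i)=\kappa_i$, a contradiction.

Part \ref{item:delta}: If all $\kappa_i$ were below $\sigma$, we would have $V_\lambda=H_\lambda\sub M$. So there is $i$ with $\kappa_i<\sigma\leq\kappa_{i+1}$. If $\sigma<\kappa_{i+1}$, take $\delta=\kappa_i$. If $\sigma=\kappa_{i+1}$, then $\sigma$ is a limit of inaccessibles, and any inaccessible $\delta\in(\kappa_i,\sigma)$ works.
\end{proof}

\begin{lem}\label{lem:monotone}
Let $E\mo F$ be extenders and $\sigma=\sigma(F)$. Then:
\begin{enumerate}
\item\label{item:width} $w(E)\leq\sigma$.
\item\label{item:agree} If $\delta<\sigma$ is inaccessible, then $M_F$ computes $\Ult(V_{\delta+1},E)$ and $\Ult(V_\delta,E)$ correctly. In particular, $j_E(V_{\delta+1})\in M_F$.
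\item\label{item:strength} $\sigma(E)\leq\sigma$.
\item\label{item:subsets} If $\sigma(E)=\sigma$ and $E$ is not of rank-to-rank type, then $V_{\sigma+1}\cap M_E\sub M_F$, and hence $\sigma^{+M_E}\leq\sigma^{+M_F}$.
\end{enumerate}
\end{lem}
\begin{proof}
Part \ref{item:width}: For nonempty $a$ we have $\mu_a=\mu_{\{\max a\}}$. Every subset of $[\mu_a]^1$, or its complement, is in $E_{\{\max a\}}\in M_F$. So $\pow(\mu_a)\sub M_F$, and $\mu_a<\sigma$.

Part \ref{item:agree}: Every function $[\mu_a]^{|a|}\to V_{\delta+1}$ is in $H_\sigma\sub M_F$.

Part \ref{item:strength}: Suppose $\sigma<\sigma(E)$, and let $\left<\kappa_i\right>_{i<\om}$ be the critical sequence of $E$. By part \ref{item:width}, $\kappa_0<\sigma$. By Kunen's theorem there is therefore $i$ with $\kappa_i<\sigma\leq\kappa_{i+1}$, and $\kappa_i$ is inaccessible. Since $\pow(\sigma)\sub M_E$, we get $\pow(\sigma)\sub j_E(V_{\kappa_i+1})\sub M_F$, a contradiction.

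Part \ref{item:subsets}: Apply part \ref{item:agree} to the $\delta$ of Lemma \ref{lem:dichotomy}.
\end{proof}

Thus every descending sequence has a limit strength $\sigma$, and $w(E_n)\leq\sigma(E_n)=\sigma$ for all large $n$.

\subsection{Ampleness}

\begin{dfn}\label{dfn:ample}
Let $s$ be an uncountable cardinal and $M$ an inner model. A set $X$ of ordinals \emph{$s$-fits into} $M$ iff there are sets of ordinals $Y_l\in M$, for $l<\om$, each of ordertype $<s$, and an order preserving map
\[ g:X\to\bigcup_{l<\om}Y_l.\]
Neither $g$ nor $\left<Y_l\right>_{l<\om}$ need be in $M$. We say $M$ is \emph{$s$-ample} iff $H_s\sub M$ and every countable union of sets of ordinals of cardinality $<s$ $s$-fits into $M$.

An extender $E$, with $\sigma=\sigma(E)$, is \emph{ample} iff there are a $\sigma$-ample inner model $M$ and an elementary $k:M_E\to M$ with $k\rest\sigma=\id$. We allow $M=M_E$ and $k=\id$.
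\end{dfn}

Such a $k$ fixes all bounded subsets of $\sigma$, so $k\rest H_\sigma=\id$. Note also that a set of cardinality $<s$ $s$-fits into every inner model, via its transitive collapse.

\begin{lem}\label{lem:ample}
Let $s$ be an uncountable cardinal and $M$ an inner model with $H_s\sub M$. Then $M$ is $s$-ample in each of the following cases:
\begin{enumerate}
\item\label{item:cof} $\cof(s)>\om$,
\item\label{item:succ} $s^{+M}=s^+$,
\item\label{item:restr} there is an elementary $j:V\to M$ with $j\rest\gamma\in M$ for all $\gamma<s$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $X=\bigcup_{l<\om}X_l$ be nonempty, with each $|X_l|<s$. In case \ref{item:cof} we have $|X|<s$. In case \ref{item:succ} we may assume $s=\sup_{l<\om}\gamma_l$ with $\gamma_l<s$. The ordertype $\alpha$ of $X$ is less than $s^+$, so $M$ contains a surjection $b:s\to\alpha$. Let $g$ be the collapse of $X$, and $Y_l=b``\gamma_l$. In case \ref{item:restr} let $g=j\rest X$ and $Y_l=j``X_l$. If $e:\gamma\to X_l$ is the increasing enumeration, then $Y_l=j(e)``(j``\gamma)\in M$.
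\end{proof}

\subsection{Good systems}

The next definition describes how each extender of a descending sequence will look from the preceding ultrapower.

\begin{dfn}
A triple $(F,s,\delta)$ is \emph{good} iff $s$ is a cardinal, $\delta<s$ is inaccessible, $F$ is a system with $w(F)\leq s$, $\Ult(V,F)$ is wellfounded, and
\[ j_F(\delta)>s,\qquad H_s\sub M_F,\qquad s^{+M_F}=s^+.\]
Let $\good(F,s,\delta)$ be the formula which asserts that:
\begin{enumerate}[label=--]
\item $s$ is a cardinal, $H_{s^+}$ is a set, $\delta<s$ is inaccessible, and $F$ is a system with $w(F)\leq s$,
\item $\Ult(s^+,F)$ and $B=\Ult(V_\delta,F)$ are wellfounded,
\item $H_s\cup\{s\}\sub B$, and for each nonzero $\alpha<s^+$, $B$ contains a surjection $s\to\alpha$.
\end{enumerate}
\end{dfn}

\begin{lem}\label{lem:good}
A triple $(F,s,\delta)$ is good iff $\good(F,s,\delta)$ holds. Moreover, suppose that $W$ is a transitive model of $\ZFC^-$ with $F,s,\delta\in W$, that $\pow(s)\sub W$, and that $W\sats$ ``$H_{s^+}$ is a set''. Then $\good(F,s,\delta)$ is absolute between $W$ and $V$, and if it holds, then $W$ computes $H_s$, $V_\delta$ and $\Ult(V_\delta,F)$ correctly.
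\end{lem}
\begin{proof}
Suppose $w(F)\leq s$ and $\Ult(V,F)$ is illfounded. This is witnessed by pairs $(a_i,f_i)$, for $i<\om$, with $f_i$ ordinal valued. The union of the ranges of the $f_i$ has cardinality $\leq s$. Composing with its collapse, we see that $\Ult(s^+,F)$ is illfounded. So the two wellfoundedness requirements are equivalent. When they hold, $B=V_{j_F(\delta)}^{M_F}$ and $j_F(\delta)$ is inaccessible in $M_F$, which gives the first statement.

As $W$ contains $\pow(s)$ and is closed under transitive collapses, $H_{s^+}^W=H_{s^+}$. This set contains all the functions used in forming the two ultrapowers, and decides whether $s$ is a cardinal and $\delta$ is inaccessible. Finally, wellfoundedness of set relations is absolute for transitive models of $\ZFC^-$.
\end{proof}

\section{Wellfoundedness}

We now prove the theorems stated in the introduction.

\subsection{Finding embeddings in ample models}

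The following lemma is the only place where the definition of ampleness is used. In it the target $W$ is kept fixed, while the targets $R_m$, which need not be in $M$, are replaced.

\begin{lem}\label{lem:search}
Let $s$ be an uncountable cardinal and $M$ an inner model with $H_s\sub M$. Let $K,L$ be countable transitive sets, $p\in L$, and $D_m\sub K\cap L$ for $m<\om$. Let $W\in M$ and $R_m$, for $m<\om$, be transitive sets. Suppose that
\[ \tau:L\to W\quad\text{and}\quad\pi_m:K\to R_m \]
are elementary, with $\pi_m\rest D_m=\tau\rest D_m$ and $\tau``D_m\sub H_s$ for all $m$. Suppose either:
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{item:search_ample} $M$ is $s$-ample, or
\item\label{item:search_bdd} $\tau``D_m\in H_s$ for all $m$.
\end{enumerate}
Then $M$ contains an elementary $\tau':L\to W$ with $\tau'(p)=\tau(p)$, and a sequence of elementary maps $\pi'_m:K\to R'_m$ with $R'_m$ transitive and $\pi'_m\rest D_m=\tau'\rest D_m$.
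\end{lem}
\begin{proof}
Let $\left<x_i\right>_{i<\om}$ enumerate $L$, with $x_0=p$. This enumeration, $K$ and $\left<D_m\right>_{m<\om}$ are in $H_{\om_1}\sub M$. For an ordinal $\eta$ to be specified, consider the following conditions on unknowns $y_i\in W$ and
\[ t_{mk}=(R_{mk},\pi_{mk},e_{mk},d_{mk},\rho_{mk})\in M,\]
where $i,m,k<\om$:
\begin{enumerate}
\item\label{item:c_tau} The map $x_i\mapsto y_i$ is an elementary embedding $L\to W$, and $y_0=\tau(p)$.
\item\label{item:c_chain} $R_{mk}\in H_s$ is transitive, $\pi_{mk}:K\to R_{mk}$ and $e_{mk}:R_{mk}\to R_{m,k+1}$ are elementary, and $\pi_{m,k+1}=e_{mk}\circ\pi_{mk}$.
\item\label{item:c_agree} If $i\leq k$ and $x_i\in D_m$, then $\pi_{mk}(x_i)=y_i$, and $e_{mk}$ is the identity on $\trcl(\{y_i\})$.
\item\label{item:c_d} $d_{mk}:R_{mk}\to\om$ and $d_{mk}=d_{m,k+1}\circ e_{mk}$.
\item\label{item:c_rho} $\rho_{mk}:\{z\in R_{mk}\mid d_{mk}(z)\leq k\}\to\eta$, and $\rho_{mk}\sub\rho_{m,k+1}\circ e_{mk}$. If $z\in z'$ are both in the domain of $\rho_{mk}$, then $\rho_{mk}(z)<\rho_{mk}(z')$.
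\end{enumerate}

We first find a solution in $V$. Put $y_i=\tau(x_i)$, and fix $m$. Choose an increasing chain $\left<X_{k}\right>_{k<\om}$ of elementary substructures of $R_m$, each of cardinality $<s$, such that $\rg(\pi_m)\sub X_0$, and $\trcl(\{y_i\})\sub X_k$ whenever $i\leq k$ and $x_i\in D_m$. In case \ref{item:search_bdd}, take the chain constant. Let $c_k:R_{mk}\to X_k$ be the uncollapse map, and put
\[ \pi_{mk}=c_k^{-1}\circ\pi_m,\qquad e_{mk}=c_{k+1}^{-1}\circ c_k.\]
Conditions \ref{item:c_tau}--\ref{item:c_agree} hold.

In either case, the set of ranks of elements of $\bigcup_kX_k$ $s$-fits into $M$. Let $g$ and $\left<Y_l\right>_{l<\om}$ witness this, with $Y_l\sub Y_{l+1}$. For $z\in R_{mk}$, let $d_{mk}(z)$ be the least $l$ such that $g(\rank(c_k(z)))\in Y_l$. If $d_{mk}(z)\leq k$, let
\[\rho_{mk}(z)=g(\rank(c_k(z))).\]
Take $\eta$ above all these values, for all $m$. Then conditions \ref{item:c_d} and \ref{item:c_rho} hold. The first four components of $t_{mk}$ are in $H_s\sub M$. The composition of $\rho_{mk}$ with the collapse of $Y_k$ is also in $H_s$, and $Y_k\in M$. So $\rho_{mk}\in M$.

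There are countably many unknowns, each ranging over a set in $M$. The conditions split into requirements which each mention finitely many unknowns, and these are uniformly absolute to $M$. List the unknowns in ordertype $\om$. Let $T$ be the tree of assignments to finite initial segments of the list which meet all requirements mentioning only the assigned unknowns. Then $T\in M$, and $T$ is illfounded in $V$. So $M$ contains a branch of $T$, that is, a solution. From now on our notation refers to this solution.

Define $\tau'(x_i)=y_i$. Fix $m$, and form the direct limit of the $R_{mk}$ under the maps $e_{mk}$. By condition \ref{item:c_d}, every element of the limit has a preimage in the domain of some $\rho_{mk}$. So by condition \ref{item:c_rho}, the limit admits a map to the ordinals which is increasing with respect to membership. It is therefore wellfounded. Let $R'_m$ be its transitive collapse, let $h_k:R_{mk}\to R'_m$ be the limit maps, and let $\pi'_m=h_0\circ\pi_{m0}$. This map is elementary.

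Suppose $x_i\in D_m$. By condition \ref{item:c_agree}, the maps $h_k$ for $k\geq i$ agree on $\trcl(\{y_i\})$. For $z$ in this set, each element of $h_i(z)$ has the form $h_k(z')$ with $k\geq i$ and $z'\in z$. So $h_i(z)=h_i``z$, and by $\in$-induction $h_i(z)=z$. Hence $\pi'_m(x_i)=h_i(y_i)=y_i=\tau'(x_i)$.
\end{proof}

\subsection{The main theorem}

\begin{tm}\label{tm:main}
Let $\left<E_n\right>_{n<\om}$ be descending, with limit strength $\sigma$, and suppose that no $E_n$ is of rank-to-rank type. Then only finitely many $E_n$ are ample, $\cof(\sigma)=\om$, and $w(E_n)=\sigma$ for infinitely many $n$.
\end{tm}
\begin{proof}
Suppose not. Write $j_n:V\to M_n$ for the ultrapower by $E_n$. By Lemma \ref{lem:monotone}, after discarding finitely many terms we have, for all $n$,
\begin{equation}\label{eqn:stable}
w(E_n)\leq\sigma(E_n)=\sigma\quad\text{and}\quad\sigma^{+M_n}=\sigma^{+M_0}.
\end{equation}
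If $\cof(\sigma)>\om$ then every term is now ample, by Lemma \ref{lem:ample}. So after discarding finitely many more, one of the following holds:
\begin{enumerate}[label=(\Alph*)]
\item\label{item:A} $E_0$ is ample, or
\item\label{item:B} $\cof(\sigma)=\om$ and $w(E_n)<\sigma$ for all $n$.
\end{enumerate}
Using Lemma \ref{lem:dichotomy}, fix inaccessibles $\delta_n<\sigma$ with $j_n(\delta_n)>\sigma$. Let
\[ w_n=\max(w(E_n),\delta_n^+)\leq\sigma.\]

\begin{clm}\label{clm:good}
For $n\geq1$, $M_{n-1}\sats\good(E_n,\sigma,\delta_n)$.
\end{clm}
\begin{proof}
The ultrapowers by $E_n$ formed in $M_{n-1}$ are substructures of those formed in $V$, so they are wellfounded. By Lemma \ref{lem:monotone}, $M_{n-1}$ computes $\Ult(V_{\delta_n},E_n)$ to be $B=V^{M_n}_{j_n(\delta_n)}$. This set includes $H_\sigma\cup\{\sigma\}$. It contains a surjection from $\sigma$ onto each nonzero ordinal below $\sigma^{+M_n}$, and $\sigma^{+M_n}=\sigma^{+M_{n-1}}$ by line (\ref{eqn:stable}).
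\end{proof}

We now pass to a countable hull. Fix $\beta>\sigma+\om$ with all $E_n\in V_\beta$, and a regular $\theta>|V_\beta|$. Then $j_n(H_\theta)$ has $E_{n+1}$ and $H_{\sigma^+}^{M_n}$ as elements. Each of its elements is $[a,f]_{E_n}$ for some $f\in H_\theta$. Let $\chi$ be a much larger regular cardinal. Let $\psi:N\to H_\chi$ be elementary, with $N$ countable transitive, and with $\sigma$, $\theta$ and $\left<E_n,\delta_n\right>_{n<\om}$ in $\rg(\psi)$. Let $\bar\sigma,\bar E_n,\bar\delta_n$ be the preimages of $\sigma,E_n,\delta_n$, and put
\[ K=\psi^{-1}(H_\theta),\quad K_n=\psi^{-1}(j_n(H_\theta)),\quad \bar H=\psi^{-1}(H_\sigma),\quad D_n=\psi^{-1}(H_{w_n}).\]
These are countable transitive sets, and $D_m\sub\bar H\sub K\cap K_n$ for all $m,n$. Write $[a,f]_n$ for $[a,f]_{\bar E_n}$ as computed in $N$. Elementarity of $\psi$ gives the following, for each $n\geq1$:
\begin{enumerate}[label=(H\arabic*)]
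\item\label{item:H1} Any finitely many elements of $K_n$ can be written as $[a,f_1]_n,\ldots,[a,f_r]_n$, with a common $a$ and with $f_i\in K$. For each formula $\varphi$, the set
\[X=\{u\mid K\sats\varphi(f_1(u),\ldots,f_r(u))\}\]
is in $D_n$, and $K_n\sats\varphi([a,f_1]_n,\ldots,[a,f_r]_n)$ iff $X\in(\bar E_n)_a$.
\item\label{item:H2} $K_{n-1}\sats\ZFC^-+\good(\bar E_n,\bar\sigma,\bar\delta_n)$. Also $\bar H=H_{\bar\sigma}^{K_{n-1}}$ and $V_{\bar\delta_n}^{K_{n-1}}\in D_n$.
\item\label{item:H3} Each $x\in\bar H\cup\{\bar\sigma\}$ is $[a,f]_n$ for some $f\in D_n$ such that $K_{n-1}\sats$ ``$(a,f)$ represents $x$ in $\Ult(V_{\bar\delta_n},\bar E_n)$''.
\end{enumerate}
For \ref{item:H2} we use Claim \ref{clm:good}, and Lemma \ref{lem:good} applied in $M_{n-1}$. For \ref{item:H3} we use that $H_\sigma\cup\{\sigma\}\sub j_n(V_{\delta_n})$, that the functions forming $\Ult(V_{\delta_n},E_n)$ lie in $H_{w_n}$, and Lemma \ref{lem:monotone}.

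For $n\geq1$, an \emph{$n$-realization} consists of elementary maps
\[ \tau:K_{n-1}\to W\quad\text{and}\quad\pi_m:K\to R_m\ \text{ for }m\geq n,\]
with $W$ and the $R_m$ transitive sets, such that
\[ \pow(\tau(\bar\sigma))\sub W\quad\text{and}\quad\pi_m\rest D_m=\tau\rest D_m\ \text{ for all }m\geq n.\]
Its \emph{level} is $\tau(\bar\sigma)$. A \emph{realization} is an $n$-realization for some $n\geq1$. These notions are defined from the parameter $(K,\bar\sigma,\left<K_n,D_n\right>_{n<\om})$. This is in $H_{\om_1}$, and so is fixed by every elementary embedding of $V$ into an inner model.

\begin{clm}\label{clm:exists}
There is a realization.
\end{clm}
\begin{proof}
In case \ref{item:A}, let $k:M_0\to M$ witness that $E_0$ is ample. In case \ref{item:B}, let $M=M_0$ and $k=\id$. Put
\[ W=k(j_0(H_\theta)),\qquad\tau=k\circ\psi\rest K_0,\qquad \pi_m=\psi\rest K:K\to H_\theta\ \text{ for }m\geq1.\]
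Since $k\rest H_\sigma=\id$, we have $\pi_m\rest D_m=\tau\rest D_m$ and $\tau``D_m\sub H_\sigma$. In case \ref{item:B}, $\sigma$ is a limit cardinal, so $w_m<\sigma$. Then $\tau``D_m$, being a countable subset of $H_{w_m}$, is an element of $H_\sigma$.

So in both cases Lemma \ref{lem:search} applies, with $s=\sigma$, $L=K_0$ and $p=\bar\sigma$. Since $\pow(k(\sigma))\cap M\sub W$, the resulting maps form a $1$-realization in the sense of $M$. As $k\circ j_0:V\to M$ is elementary, there is one in $V$.
\end{proof}

Let $s$ be the least level of a realization. Fix an $n$-realization $\tau:K_{n-1}\to W$, $\left<\pi_m\right>_{m\geq n}$ of level $s$. Write
\[ F=\tau(\bar E_n),\qquad\delta=\tau(\bar\delta_n),\qquad\pi=\pi_n,\qquad R=R_n.\]
By \ref{item:H2} and Lemma \ref{lem:good}, $(F,s,\delta)$ is good, and $\tau``\bar H\sub H_s$. Let $j=j_F$ and $M=M_F$. Since $H_s\sub M$ and $s^{+M}=s^+$, Lemma \ref{lem:ample} shows that $M$ is $s$-ample.

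\begin{clm}\label{clm:shift}
There is an elementary $\tau^*:K_n\to j(R)$ which agrees with $\tau$ on $\bar H\cup\{\bar\sigma\}$. Moreover, $\pow(s)\cap M\sub j(R)$.
\end{clm}
\begin{proof}
Define
\[ \tau^*([a,f]_n)=[\tau(a),\pi(f)]_F.\]
The domain of $f$ is in $D_n$, where $\pi$ and $\tau$ agree. So $\pi(f)$ maps the underlying set of $F_{\tau(a)}$ into $R$, and the right hand side is an element of $j(R)$. The projections $u\mapsto u_{ab}$ are also in $D_n$, so the right hand side is unchanged when $a$ is enlarged and $f$ is composed with the projection.

Now let $\varphi$, $f_1,\ldots,f_r$ and $X$ be as in \ref{item:H1}. Then
\[ \tau(X)=\pi(X)=\{u\mid R\sats\varphi(\pi(f_1)(u),\ldots,\pi(f_r)(u))\}.\]
Therefore
\begin{align*}
K_n\sats\varphi([a,f_1]_n,\ldots,[a,f_r]_n)&\iff X\in(\bar E_n)_a\\
&\iff\tau(X)\in F_{\tau(a)}\\
&\iff j(R)\sats\varphi([\tau(a),\pi(f_1)]_F,\ldots,[\tau(a),\pi(f_r)]_F).
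\end{align*}
So $\tau^*$ is well-defined and elementary.

Let $x\in\bar H\cup\{\bar\sigma\}$, and take $a,f$ as in \ref{item:H3}. Then $W$ satisfies that $(\tau(a),\tau(f))$ represents $\tau(x)$ in $\Ult(V_\delta,F)$. By Lemma \ref{lem:good}, $W$ is correct about this. As $\tau(f)=\pi(f)$, we get $\tau(x)=\tau^*(x)$.

Finally, by \ref{item:H2} we have $V_\delta\in\tau``D_n=\pi``D_n\sub R$. So $j(V_\delta)\sub j(R)$. Since $j(\delta)>s$, it follows that $\pow(s)\cap M\sub j(R)$.
\end{proof}

For $m\geq n+1$ we now have $\pi_m\rest D_m=\tau^*\rest D_m$ and $\tau^*``D_m\sub H_s$. Apply Lemma \ref{lem:search} to the $s$-ample model $M$, the maps $\tau^*:K_n\to j(R)$ and $\left<\pi_m\right>_{m\geq n+1}$, and $p=\bar\sigma$. By Claim \ref{clm:shift}, the resulting maps form an $(n+1)$-realization of level $s$ in the sense of $M$. But by elementarity, the least level of a realization in $M$ is $j(s)$, and $j(s)>j(\delta)>s$. This is a contradiction.
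\end{proof}

\begin{rem}
Hypotheses \ref{item:A} and \ref{item:B} were used only for Claim \ref{clm:exists}. So the full conjecture would follow from a proof of that claim without them. The map $\psi$ itself does not give a realization, since $\pow(\sigma)\not\sub M_0$.
\end{rem}

\begin{cor}\label{cor:classes}
The Mitchell order is wellfounded on the union of the following classes:
\begin{enumerate}
\item\label{item:cl_closed} the extenders, of any length, derived from embeddings $j:V\to M$ with $M$ closed under $\om$-sequences,
\item\label{item:cl_width} the extenders whose width has uncountable cofinality,
\item\label{item:cl_restr} the extenders $E$ not of rank-to-rank type such that $j_E\rest\mu\in M_E$ whenever $\mu$ is the space of a measure of $E$,
\item\label{item:cl_succ} the extenders $E$ not of rank-to-rank type such that $M_E$ computes $\sigma(E)^+$ correctly.
\end{enumerate}
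\end{cor}
\begin{proof}
Suppose there is a descending sequence from the union. We may assume that $w(E)\leq\sigma(E)=\sigma$ for every term $E$. By Lemma \ref{lem:dichotomy}, a term of width $<\sigma$ is not of rank-to-rank type. We show that each term $E$ of width $\sigma$ is ample and not of rank-to-rank type, which contradicts Theorem \ref{tm:main}.

If $\cof(\sigma)>\om$, this follows from Lemmas \ref{lem:dichotomy} and \ref{lem:ample}. So suppose $\cof(\sigma)=\om$. Then $E$ is not in class \ref{item:cl_width}, and the spaces of its measures are unbounded in $\sigma$. For classes \ref{item:cl_restr} and \ref{item:cl_succ}, apply Lemma \ref{lem:ample}.

Suppose $E$ is derived from $j:V\to M$ as in class \ref{item:cl_closed}. Since $\lh(E)\geq\sigma$, the factor map $k:M_E\to M$ is the identity on $\sigma$. So $H_\sigma\sub M$, and by closure, $\pow(\sigma)\sub M$. Hence $\sigma^{+M}=\sigma^+$, and $E$ is ample. If $E$ were of rank-to-rank type, then $j=k\circ j_E$ would have the same critical sequence as $j_E$, with supremum $\sigma$, contradicting Kunen's theorem.
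\end{proof}

\subsection{The terms of rank-to-rank type}

We use the following theorem of Goldberg \cite{goldberg}: if $\left<E_n\right>_{n<\om}$ is a descending sequence of extenders of rank-to-rank type, and the critical sequence of each $E_n$ has supremum $\lambda$, then $\sup_n\crit(E_n)=\lambda$.

\begin{tm}\label{tm:equiv}
Let $\left<E_n\right>_{n<\om}$ be descending, with limit strength $\sigma$. The following are equivalent:
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{item:e_ample} infinitely many $E_n$ are ample,
\item\label{item:e_succ} infinitely many $M_{E_n}$ compute $\sigma^+$ correctly,
\item\label{item:e_r2r} infinitely many $E_n$ are of rank-to-rank type,
\item\label{item:e_crit} for each $\gamma<\sigma$, infinitely many $E_n$ are of rank-to-rank type and have critical point above $\gamma$.
\end{enumerate}
\end{tm}
\begin{proof}
We may assume $w(E_n)\leq\sigma(E_n)=\sigma$ for all $n$. Clearly \ref{item:e_crit} implies \ref{item:e_r2r}. By Lemma \ref{lem:dichotomy}, \ref{item:e_r2r} implies \ref{item:e_succ}, and by Lemma \ref{lem:ample}, \ref{item:e_succ} implies \ref{item:e_ample}. Theorem \ref{tm:main}, applied to tails of the sequence, shows that \ref{item:e_ample} implies \ref{item:e_r2r}.

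Assume \ref{item:e_r2r}. Let $m<n$ be successive indices of terms of rank-to-rank type. Since $w(E_n)\leq\sigma$ and $j_{E_n}(\sigma)=\sigma$, we have $\lh(E_n)\leq\sigma$. So $E_n\in V_{\sigma+1}\cap M_{E_{n-1}}$. Applying Lemma \ref{lem:monotone}(\ref{item:subsets}) to each of the terms strictly between $E_m$ and $E_n$, we get $E_n\in M_{E_m}$. So the terms of rank-to-rank type themselves form a descending sequence. Goldberg's theorem, applied to its tails, gives \ref{item:e_crit}.
\end{proof}

Finally, we adapt the folklore example from \cite{steel} to show that a descending sequence can have infinitely many terms of each kind. Say that $(B,E)$ is a \emph{pair at $\lambda$} iff:
\begin{enumerate}[label=--]
\item $E$ is an extender of rank-to-rank type with $\lh(E)=\sigma(E)=\lambda$,
\item $B$ is a short extender with $\crit(B)<\lambda<j_B(\crit(B))$, and
\item $E\mo B$.
\end{enumerate}
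There is such a pair whenever $E$ is as in the first clause and some cardinal below $\lambda$ is strong. By Lemma \ref{lem:dichotomy}, a short extender is never of rank-to-rank type.

\begin{prop}\label{prop:alternate}
If there is a pair at $\lambda$, then there is a descending sequence whose terms are alternately short and of rank-to-rank type.
\end{prop}
\begin{proof}
Let $(B,E)$ be a pair at $\lambda$, let $M=M_E$, and let $(B',E')=j_E(B,E)$. Then $B'\mo E\mo B$, so it suffices to show that $(B',E')$ is a pair at $\lambda$. It is one in $M$, since $j_E(\lambda)=\lambda$. Recall that $H_\lambda=V_\lambda\sub M$ and $\lambda^{+M}=\lambda^+$.

Let $F\in\{B',E'\}$. Then $w(F)\leq\lambda$, and the $F_a$ are countably complete ultrafilters in $V$. Suppose $\Ult(V,F)$ is illfounded. As in Lemma \ref{lem:good}, this is witnessed by pairs $(a_i,f_i)$ with all $f_i$ mapping into some $\alpha<\lambda^+$. Let $b:\lambda\to\alpha$ be a surjection in $M$. Since $\cof(\lambda)=\om$, for each $i$ there is $\gamma<\lambda$ such that $f_i$ maps a set in $F_{a_i}$ into $b``\gamma$. On that set, $f_i=b\circ g$ for some $g\in V_\lambda$. So $\Ult(V,F)^M$ is illfounded, a contradiction.

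For each nonzero $\gamma<\lambda$, the models $M$ and $V$ compute the same $\Ult(V_\gamma,F)$. It follows that $F$ is an extender, and that the two ultrapower maps agree on $V_\lambda$. So $E'$ is of rank-to-rank type, with $\lh(E')=\sigma(E')=\lambda$. Likewise $B'$ is short, and letting $\kappa=\crit(B')<\lambda$, we have $j_{B'}(\kappa)>\lambda$ and $E'\in j_{B'}(V_\kappa)$. So $E'\mo B'$.
\end{proof}

\end{document}
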